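\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fI}{\mathfrak I_0}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{#1}}\ }

\begin{document}
\title{Homogenization and Sharp Landau Damping for Large Solutions\\ of the Sheared Vlasov--Poisson--Boltzmann System}
\author{Claude}
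\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the Vlasov--Poisson--Boltzmann system on $\T^3$ for cutoff Maxwell molecules with collision frequency $\nu$, under uniform shear of any positive rate. We prove that every solution with data in $W^{N,1}$ which stays bounded in $C^\gamma_xL^1_v$ becomes spatially homogeneous, and we find the exact rates. For $N\ge4$, the nonzero spatial modes multiplied by $e^{\nu t}$ scatter to a solution of the sheared transport equation, and this limit is nonzero for every inhomogeneous datum. The electric field decays at the optimal rate $t^{-N}e^{-\nu t}$. No smallness, velocity moment or Penrose condition is assumed. The bound in $C^\gamma_xL^1_v$ is necessary for these conclusions, and it needs to be checked only up to a finite time. We verify it near every homogeneous solution and for arbitrarily inhomogeneous hot data. The proof rests on a truncated entropy, a projection estimate for the gain term, and a mixing estimate in $L^1$.
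\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the one-species Vlasov--Poisson--Boltzmann (VPB) system under uniform shear flow,
\begin{equation}\label{VPB}
\left\{
\begin{aligned}
&\partial_tF+v\cdot\nabla_xF-\alpha v_2\partial_{v_1}F+E\cdot\nabla_vF=Q(F,F),\\
&E=\nabla_x\Delta_x^{-1}(\rho-1),\qquad \rho=\int_{\R^3}F\,dv,\qquad F(0)=F_0.
\end{aligned}
\right.
\end{equation}
The variables are $x\in\T^3=(\R/\mathbb Z)^3$ and $v\in\R^3$. The datum $F_0$ is a probability density, and $\alpha>0$ is the shear rate.

We take the collision operator of Maxwell molecules,
\begin{equation}\label{Q}
Q(g,h)=Q^+(g,h)-\nu\rho_h\,g,\qquad
Q^+(g,h)=\int_{\R^3}\!\int_{\mathbb S^2}b\Big(\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big)g(v')h(v_*')\,d\sigma\,dv_*,
\end{equation}
where $\rho_h=\int h\,dv$ and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=v+v_*-v',\qquad \nu=2\pi\int_{-1}^1b(z)\,dz>0 .
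\]
The kernel $b\ge0$ is bounded. This is Grad's cutoff $B_0(\cos\theta)\le C|\cos\theta|$ written in the variable $\sigma$. We take $b$ even, since symmetrizing it does not change $Q(F,F)$.

Shear heats the gas. The energy of a spatially homogeneous solution grows like $e^{2\beta t}$, where $\beta>0$ solves
\begin{equation}\label{beta}
6\beta(b_0+\beta)^2=\alpha^2b_0,\qquad b_0=\frac{3\pi}4\int_{-1}^1b(z)(1-z^2)\,dz .
\end{equation}
For small $\alpha$, self-similar solutions $e^{-3\beta t}G(e^{-\beta t}v)$ were constructed by James, Nota and Vel\'azquez \cite{JNV}. Their stability was studied by Bobylev, Nota and Vel\'azquez \cite{BNV} and by Duan and Liu \cite{DL}. Duan, Liu and Shen \cite{DLS} proved global stability and determined the energy growth for periodic perturbations without a field.

The work closest to ours is that of Chang and Zhong \cite{CZ}, who treat \eqref{VPB} itself. They assume that $\alpha$ is small and that $F_0-G$ has zero mass and momentum and is small in $W^{N,\infty}$ with a large polynomial weight. They prove that the solution is global, that it stays near $G$ in self-similar variables, and that the field is $O(e^{-\lambda t})$ for some $\lambda<\nu/2$. For deformations of arbitrary size, Liu, Peng and Zou \cite{LPZ} obtained global inhomogeneous solutions near vacuum in $\R^3_x$, without a field.

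Without shear, weakly inhomogeneous data were treated by Arkeryd, Esposito and Pulvirenti \cite{AEP}. Large solutions relax to equilibrium by the compactness arguments of \cite{De,Do}, and they do so with almost exponential rates under uniform smoothness, moment and positivity bounds \cite{DV,LJY}. These results use conservation of energy to bound the entropy from below. Under shear there is no such bound and no equilibrium. For nonlinear Landau damping of small perturbations we refer to \cite{MV} and, with collisions, to \cite{CLN}.

We develop a theory of large solutions of \eqref{VPB} that covers all $\alpha>0$ and gives the exact decay rates.

\bigskip\noindent{\bf Notation.}
Let $Av=\alpha v_2e_1$, so that $A^2=0$, and put
\[
D=\partial_t+v\cdot\nabla_x-Av\cdot\nabla_v,\qquad M_t=tI-\tfrac12t^2A,\qquad S(t)h(x,v)=h(x+M_{-t}v,e^{tA}v).
\]
Then $D[S(t)h]=0$. We write $\bar h=P_0h=\int_{\T^3}h\,dx$, $P_{\ne}=I-P_0$, $E_h=\nabla\Delta^{-1}P_{\ne}\rho_h$, $\hat v=v/|v|$ and $\jb t=1+|t|$. We use $\|\cdot\|_1$ for the $L^1$ or total variation norm in the variables present, and $\|\cdot\|_{p,1}$ for the norm of $L^p_xL^1_v$. The spaces $W^{N,1}$ are unweighted and contain derivatives in both $x$ and $v$. We set
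\[
\|h\|_{\cC^\gamma}=\|h\|_{\infty,1}+\sup_{x\ne y}|x-y|^{-\gamma}\|h(x,\cdot)-h(y,\cdot)\|_{L^1_v},
\]
and fix $\gamma\in(0,1)$. We also fix a smooth even probability density $\chi(v)$ supported in the unit ball, and put $\chi_L=L^{-3}\chi(\cdot/L)$.

A \emph{solution} on $[0,T)$ is a nonnegative distributional solution $F\in C([0,T);L^1)$ of mass one which is bounded in $W^{N,1}\cap\cC^\gamma$ on compact time intervals. For $N\ge4$, each probability density $F_0\in W^{N,1}$ has a unique maximal solution (Lemma~\ref{local}). The positive constants $C,c,\theta$ may change from line to line. Unless indicated otherwise, they depend only on $\alpha,b,\gamma,N$ and the bound $R$ below.

\bigskip
Our main results are the following.

\begin{theorem}\label{main}
Let $\alpha>0$, $N\ge1$ and $R\ge2$. Let $F$ be a solution on $[0,T)$, $T\le\infty$, with $\|F_0\|_{W^{N,1}}\le R$ and
\begin{equation}\label{H}
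\|F(t)\|_{\cC^\gamma}\le R\qquad\text{for all }t\in[0,T).\tag{H}
\end{equation}
Take any $G_0=G_0(v)$ with $\|G_0\|_{W^{N+1,1}}\le R$, for instance $G_0=0$, and put $\fI=\|F_0-G_0\|_{W^{N,1}}$. Then, for $t<T$,
\begin{align}
\|\nabla_{x,v}F(t)\|_{W^{N-1,1}}&\le Ce^{-ct},\label{m1}\\
\|\nabla_x^j(\rho(t)-1)\|_{L^1_x}&\le C\fI\jb t^{j-N}e^{-\nu t},\qquad 0\le j\le N,\label{m2}\\
\|E(t)\|_{L^\infty_x}&\le C\fI\jb t^{-N}e^{-\nu t}\qquad\text{if }N\ge3.\label{m3}
\end{align}
If $N\ge2$ and $T=\infty$, there is $f_\infty\in L^1$ such that
\begin{equation}\label{m4}
\|e^{\nu t}P_{\ne}F(t)-S(t)f_\infty\|_1\le C\fI\jb t^{1-N}.
\end{equation}
\end{theorem}

\begin{theorem}\label{global}
Let $\alpha>0$, $N\ge4$ and $R\ge2$. All data below are probability densities in $W^{N,1}$.
\begin{enumerate}
\item[\rm(i)] There is $T_R<\infty$ with the following property. If $\|F_0\|_{W^{4,1}}\le R$ and the solution exists and satisfies \eqref{H} on $[0,T_R]$, then it is global and satisfies \eqref{H} on $[0,\infty)$.
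\item[\rm(ii)] There is $\delta_R>0$ with the following property. Let $F^*$ be a global solution satisfying \eqref{H}, for instance any homogeneous solution. If
\[
\|F_0^*\|_{W^{4,1}}\le R,\qquad\|F_0\|_{W^{4,1}}\le R,\qquad\|F_0-F_0^*\|_1\le\delta_R,
\]
then $F$ is global and satisfies \eqref{H} with $R+1$ in place of $R$.
\item[\rm(iii)] For every $f_0$ there is $\lambda_0$ such that, for $\lambda\ge\lambda_0$, the solution with datum $\lambda^{-3}f_0(x,v/\lambda)$ is global and satisfies \eqref{H} with a constant independent of $\lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
Let $\alpha>0$ and $N\ge4$.
\begin{enumerate}
\item[\rm(i)] In \eqref{m4}, $f_\infty=0$ only if $F_0$ is independent of $x$. Hence $\lim_{t\to\infty}e^{\nu t}\|P_{\ne}F(t)\|_1$ exists in $(0,\infty)$ for every inhomogeneous global solution satisfying \eqref{H}.
\item[\rm(ii)] There are $R$, $G_0$ and $c>0$ such that for every $t_*\ge1$ some global solution satisfies the hypotheses of Theorem~\ref{main} and
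$\|E(t_*)\|_{L^1_x}\ge c\,\fI\,t_*^{-N}e^{-\nu t_*}>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{energy}
In Theorem~\ref{main}, let $T=\infty$ and $\iint|v|^2F_0<\infty$. Then $e^{-2\beta t}\iint|v|^2F(t)\,dv\,dx$ has a finite positive limit as $t\to\infty$.
\end{corollary}

\begin{remark}
(i) The solutions of \cite[Theorem 1.1]{CZ} satisfy \eqref{H}, because the $L^1_v$ norm is invariant under the self-similar scaling. Theorem~\ref{main} therefore applies to all of them. For $N\ge3$ it replaces the bound $e^{-\lambda t}$, $\lambda<\nu/2$, on $\|E\|_\infty$ by $\jb t^{-N}e^{-\nu t}$. Our constants depend on $\alpha$.

\noindent(ii) The self-similar $L^\infty$ bound of \cite{CZ} cannot hold for all shear rates, so a change of norm is unavoidable. Indeed, $\|\rho-1\|_\infty$ is integrable in time by \eqref{H} and \eqref{m2}. Hence $F\ge ce^{-\nu t}F_0$ along characteristics, and $e^{3\beta t}\|F(t)\|_\infty\to\infty$ as soon as $3\beta>\nu$.

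\noindent(iii) For $N\ge4$, estimate \eqref{m1} implies a bound of the form \eqref{H}. So \eqref{H} characterizes the solutions that behave as in Theorem~\ref{main}. By Theorem~\ref{global}, their data form an open set of probability densities in $W^{N,1}$ which contains all homogeneous ones. We do not prove \eqref{H} for all data, nor do we derive it from a bound on $\rho$ alone.

\noindent(iv) The sign of the Poisson coupling is never used, so the results also hold for the attractive interaction.
\end{remark}

The proof has a qualitative part and a quantitative part. In the first, we replace $\log F$ in the entropy by a slowly truncated function of it. The resulting functional is nonnegative, and it satisfies the $H$-theorem up to an arbitrarily small error per unit time. If mass stayed concentrated in velocity, a blow-up argument would produce a local Maxwellian carried by the sheared flow, and there is none. So most collisions eventually have a large relative velocity, and the outgoing particles lie on large spheres. One more collision makes their distribution smooth on a large velocity scale, and free flight then removes the dependence on $x$.

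In the second part, the same mechanism shows that the linearized gain term is small after one Duhamel iteration. Only the particles which have not collided retain their spatial structure, and this is the origin of the rate $\nu$. The factor $t^{-N}$ comes from phase mixing of those particles.

Several tools are borrowed. The compactness argument descends from \cite{De}. Smoothing by the gain term and its relation to the Radon transform are due to Lions \cite{Li} and Wennberg \cite{We}, and iterated gain terms appear in \cite{Ab}. Lemma~\ref{proj} uses Kaufman's proof of the projection theorem \cite{Ka}. The double Duhamel iteration goes back to Vidav \cite{Vi}; see also \cite{Gu}. Commuting vector fields are used for Landau damping in \cite{CLN}, and for the sheared equation in unweighted spaces in \cite{LPZ}. The moment system in Corollary~\ref{energy} is that of \cite{DLS,CZ}.

Section~\ref{s2} contains the collision and transport estimates. The qualitative part is Section~\ref{s3} and the quantitative part is Section~\ref{s4}. The main results are proved in Section~\ref{s5}, and local existence in Appendix~\ref{sA}.

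\section{Preliminaries}\label{s2}

The operator $Q^+$ is symmetric, extends to finite measures, and satisfies $\|Q^+(g,h)\|_1\le\nu\|g\|_1\|h\|_1$. It commutes with translations, rotations and mass-preserving dilations. In particular it obeys the Leibniz rule. We have $Q^+(g,h)=\int h(v_*)Q^+(g,\delta_{v_*})\,dv_*$, and the substitution $\omega=(\hat v+\sigma)/|\hat v+\sigma|$ gives
\begin{equation}\label{radon}
\int Q^+(g,\delta_0)\varphi=\int_{\R^3}\!\int_{\mathbb S^2}B(\hat v\cdot\omega)g(v)\varphi\big((v\cdot\omega)\omega\big)\,d\omega\,dv,\qquad B(z)=4z_+b(2z^2-1)\le Cz_+ .
\end{equation}

\begin{lemma}\label{gain}
For functions of $v$,
\begin{equation}\label{grad}
\|\nabla Q^+(g,h)\|_1+\|Q^+(g,\nabla h)\|_1\le C\|\nabla g\|_1\|h\|_1 .
\end{equation}
If $g\ge0$, then, with the usual abbreviations $g_*=g(v_*)$ and $g'=g(v')$,
\begin{equation}\label{sqrt}
\iiint b\,g_*\sqrt{gg'}\,d\sigma\,dv\,dv_*\le C\|g\|_1^2 .
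\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Tg=Q^+(g,\delta_0)$. By \eqref{radon}, $\||v|^{-1}\mathcal Tg\|_1\le C\||v|^{-1}g\|_1$. Also $\mathcal T$ commutes with $v\cdot\nabla$ and $v\wedge\nabla$. For $g\in C_c^\infty$ this gives
\[
\|\nabla\mathcal Tg\|_1\le\||v|^{-1}\mathcal T(v\cdot\nabla g)\|_1+\||v|^{-1}\mathcal T(v\wedge\nabla g)\|_1\le C\|\nabla g\|_1 .
\]
The origin is removable here because $|v|^{-1}\mathcal Tg\in L^1$. Translation and integration in $v_*$ give the first bound in \eqref{grad}, and the Leibniz rule gives the second.

For \eqref{sqrt}, fix $v_*$ and move it to the origin. Put $a(\omega)=\int_0^\infty g(r\omega)r^2dr$ and $z=\hat v\cdot\omega$. By the Cauchy--Schwarz inequality in $|v|$, the integral of $b\sqrt{gg'}$ in $(\sigma,v)$ is at most
$\iint B(z)z^{-3/2}\sqrt{a(\hat v)a(\omega)}\,d\hat v\,d\omega\le C\|g\|_1$.
\end{proof}

The next lemma shows that the gain term is insensitive to small translations of a two-dimensional measure.

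\begin{lemma}\label{proj}
For each $K$ there is a nondecreasing function $\varpi_K$ with $\varpi_K(0+)=0$ and the following property. Let $r>0$, and let $\mu$ be a signed measure supported in a ball of radius $Kr$, such that $|\mu|$ gives mass at most $K(s/r)^2$ to every ball of radius $s$. Let $\mu_w$ be its translate by $w$. Then
\[
\sup_{v_*}\|Q^+(\mu_w-\mu,\delta_{v_*})\|_1\le\varpi_K(|w|/r).
\]
\end{lemma}

\begin{proof}
We may take $r=1$, $v_*=0$ and $|w|\le1$. Let $\pi_\omega$ denote the push-forward by $v\mapsto v\cdot\omega$. By \eqref{radon}, the norm is at most $\int\|\pi_\omega[B(\hat v\cdot\omega)(\mu_w-\mu)]\|_1d\omega$. Replacing $B$ by a polynomial $\tilde B$ changes this by at most $C_K\|B-\tilde B\|_{L^1(-1,1)}$. It is therefore enough to show that $\int\|\pi_\omega[\phi(\mu_w-\mu)]\|_1d\omega\to0$ uniformly as $w\to0$, for each monomial $\phi$ in $\hat v$.

Put $m=\phi\mu$. Then $\|\phi\mu_w-m_w\|_1\le C_\phi|w|\int|v|^{-1}d|\mu|\le C_{\phi,K}|w|$. By Plancherel's theorem on lines and the Fourier formula for the Riesz energy,
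\begin{align*}
\int\|\pi_\omega(m_w-m)\|_{L^2(\R)}^2d\omega&=C\int|e^{iw\cdot\xi}-1|^2|\hat m(\xi)|^2\frac{d\xi}{|\xi|^2}\le C|w|^{\frac12}\int\frac{|\hat m(\xi)|^2}{|\xi|^{3/2}}d\xi\\
&\le C|w|^{\frac12}\iint\frac{d|\mu|(v)\,d|\mu|(u)}{|v-u|^{3/2}}\le C_K|w|^{\frac12}.
\end{align*}
The projections are supported in intervals of length $2K+1$, so this controls their $L^1$ norms.
\end{proof}

We shall use the standard interpolation, Sobolev and Schauder estimates
\begin{equation}\label{interp}
\|h\|_{\cC^{\gamma_1}}\le C\|h\|_1^\theta\|h\|_{\cC^{\gamma_2}}^{1-\theta},\qquad
\|h\|_{\cC^1}\le C\sum_{j\le4}\|\nabla_x^jh\|_1,\qquad
\|E_h\|_{C^1}\le C\|h\|_{\cC^{\gamma_1}},
\end{equation}
where $0<\gamma_1<\gamma_2\le1$. We shall also use $\|h\|_{\infty,1}\le C\|h\|_{W^{3,1}}$ and $\|E_h\|_{L^{4/3}}\le C\|h\|_1$.

\begin{lemma}\label{GN}
Let $\nabla=\nabla_{x,v}$. For $0<j<N$,
\begin{equation}\label{gn}
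\|\nabla^jh\|_{N/j,1}\le C\|h\|_{\infty,1}^{1-j/N}\|h\|_{W^{N,1}}^{j/N}.
\end{equation}
For $i+j\le N$, and with $i\ge1$ in the second term,
\begin{equation}\label{tame}
\|Q(\nabla^ih,\nabla^jh)\|_1+\big\||\nabla^iE_h|\,|\nabla^{j+1}h|\big\|_1\le C\big(\|h\|_{\infty,1}+\|\nabla E_h\|_\infty\big)\|h\|_{W^{N,1}} .
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{gn} is the Gagliardo--Nirenberg inequality for the $L^1_v$-valued function $(x,w)\mapsto h(x,\cdot+w)$, multiplied by a cutoff. We recall Nirenberg's proof \cite{Ni}, which works in any Banach space. Let $u$ be smooth and compactly supported on $\R$. On each interval $I$,
\[
\sup_I|u'|\le C|I|^{-1-1/q}\|u\|_{L^q(I)}+|I|^{1-1/r}\|u''\|_{L^r(I)} .
\]
Each point of $\{u'\ne0\}$ is the center of an interval on which the two terms are equal. Cover compact subsets of $\{u'\ne0\}$ by such intervals with overlap at most two, and sum with H\"older's inequality. This gives $\|u'\|_p^2\le C\|u\|_q\|u''\|_r$ for $2/p=1/q+1/r$, $r<\infty$. By Fubini's theorem, in any dimension the numbers $a_j=\|\nabla^ju\|_{N/j}$ satisfy $a_j^2\le Ca_{j-1}a_{j+1}$, and \eqref{gn} follows.

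For \eqref{tame}, use H\"older's inequality and \eqref{gn} with $i+j$ in place of $N$. When $i\ge2$, use also the Calder\'on--Zygmund bound $\|\nabla^iE_h\|_p\le C\|\nabla^{i-1}h\|_{p,1}$ with $p=(i+j)/(i-1)\in(1,\infty)$.
\end{proof}

We turn to transport. We denote by $Z$ the six vector fields $\partial_{x_i}$ and
\[
Y_1=t\partial_{x_1}+\partial_{v_1},\qquad Y_2=t\partial_{x_2}-\tfrac12\alpha t^2\partial_{x_1}+\partial_{v_2}-\alpha t\partial_{v_1},\qquad Y_3=t\partial_{x_3}+\partial_{v_3}.
\]
They commute with $D$, $\nabla_v$ and $P_0$, and they obey the Leibniz rule in $Q$. The families $Z$ and $\nabla_{x,v}$ are linear combinations of each other, with coefficients polynomial in $t$.

Mixing will be measured by the seminorms
\[
|h|_\kappa=\sup\Big\{\iint h\varphi\,dv\,dx:\ |\varphi|\le1,\ |\nabla_v\varphi|\le\kappa,\ P_0\varphi=0\Big\}\le\|h\|_1 .
\]
For a probability density $G(v)$ we put
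\[
\cK_Gh=2Q^+(G,P_{\ne}h)-\nu(P_{\ne}\rho_h)G .
\]

\begin{lemma}\label{weak}
If $\|\nabla G\|_1\le\kappa$, then
\begin{gather}
\|P_{\ne}\rho_h\|_1+\|P_{\ne}h*\chi_{1/\kappa}\|_1+\|\cK_Gh\|_1\le C|h|_\kappa,\qquad\|\nabla_v\cK_Gh\|_1\le C\kappa\|h\|_1,\label{w1}\\
t|h|_\kappa\le C\sum_i|Y_ih|_\kappa+C\jb t\kappa\|h\|_1 .\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
The adjoints of the first three operators in \eqref{w1} map the unit ball of $L^\infty$ to functions with $|\varphi|\le C$, $|\nabla_v\varphi|\le C\kappa$ and $P_0\varphi=0$. For $\cK_G$ this is the second bound in \eqref{grad}. The estimate of $\nabla_v\cK_Gh$ is the first bound there.

For \eqref{w2}, average an admissible $\varphi$ successively in $x_1,x_2,x_3$ and take primitives of mean zero. This gives $\varphi=\sum_i\partial_{x_i}\varphi_i$, where each $\varphi_i/C$ is admissible and $\varphi_2$ is independent of $x_1$. Then $\iint(Y_ih)\varphi_i=-t\iint h\,\partial_{x_i}\varphi_i+O(\jb t\kappa\|h\|_1)$. Sum over $i$.
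\end{proof}

Let $E(t,x)$ be bounded and Lipschitz in $x$. The flow of $\dot X=V$, $\dot V=E(t,X)-AV$ preserves Lebesgue measure. We denote by $S_E(t,s)$ the corresponding propagator of $D+E\cdot\nabla_v$. It is a positive isometry of $L^1$, and distributional solutions in $L^\infty_tL^1$ with an integrable source are given by Duhamel's formula.

\begin{lemma}\label{mix}
Let $\tau=t-s>0$ and $\varepsilon=\int_s^t\jb{r-s}^3\|\nabla E(r)\|_\infty dr$. If $\|h\|_1\le m$ and $\|\nabla_vh\|_1\le\kappa'm$, then
\[
|S_E(t,s)h|_\kappa\le Cm\Big[(1+|\tau|^{-\frac12})(\kappa'+\jb\tau\kappa)^{\frac12}+\varepsilon\Big].
\]
For $E=0$ this also holds when $\tau<0$. If $\varepsilon\le c$, the map $v\mapsto V(t;s,x,v)$ is bi-Lipschitz with constant $C\jb\tau$.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon$ is small. Fix $x$ and lift $X$ to $\R^3$. Then $X(t)=x+M_\tau v+\int_s^tM_{t-r}E(r,X(r))\,dr$, and
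\[
M_\tau^{-1}=\tau^{-1}I+\tfrac12A,\qquad M_\tau^{-1}M_{t-r}=\frac{t-r}\tau\Big(I+\frac{r-s}2A\Big).
\]
Hence $J(t)=M_{t-s}^{-1}\partial_vX(t)$ satisfies $|J(t)-I|\le C\int_s^t\jb{r-s}^3\|\nabla E(r)\|_\infty|J(r)|\,dr$. It follows that $J=I+O(\varepsilon)$, and then that $\partial_vV(t)=e^{-\tau A}(I+O(\varepsilon))$. This proves the last assertion.

For admissible $\varphi$, substitute $w=M_\tau^{-1}(X(t)-x)$ in $\int h(x,v)\varphi(X(t),V(t))\,dv$. This is a global diffeomorphism, and replacing its Jacobian by $1$ costs $C\varepsilon\|h(x,\cdot)\|_1$. Divide $\R^3_w$ into the cells $M_\tau^{-1}(n+[0,1)^3)$, $n\in\mathbb Z^3$, whose diameter is $\ell\le C(1+|\tau|^{-1})$. On each cell, replace $h$ by its mean and $V(t)$ by its value at a corner. By Poincar\'e's inequality the total cost is
\[
C\ell\big(\|\nabla_vh(x,\cdot)\|_1+\jb\tau\kappa\|h(x,\cdot)\|_1\big).
\]
What remains is zero, because $X(t)$ covers $\T^3$ uniformly on each cell and $P_0\varphi=0$. Integrate in $x$ and combine the result with the trivial bound $m$.
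\end{proof}

\section{Entropy Estimates}\label{s3}

In this section $F$ ranges over all solutions with $\|F_0\|_{W^{1,1}}\le R$ which satisfy \eqref{H}. For these, $\rho\le R$ and $\|E\|_{C^1}\le C$. By \eqref{interp}, the map $(t,x)\mapsto F(t,x,\cdot)\in L^1_v$ is continuous.

A uniformly bounded quantity $a(t)\ge0$ attached to these solutions is called \emph{negligible} if for each $\eta>0$ there is $C_\eta$, independent of the solution, such that
\[
\int_0^ta(s)\,ds\le\eta t+C_\eta,\qquad t<T .
\]
Sums, positive powers, and convolutions with integrable kernels on $\R_+$ preserve this property. If for each $\eta>0$ there are $t_\eta$ and a negligible $a_\eta$ with $a\le\eta+a_\eta$ for $t\ge t_\eta$, then $a$ is negligible.

\begin{lemma}\label{ent}
The quantity $\fe(t)=\sup_x\fe(t,x)$ is negligible, where
\[
\fe(t,x)=\sup_{u\in\R^3}\iiint b\,(FF_*-F'F_*')_+\mathbf 1_{|v-u|\le1}\,d\sigma\,dv\,dv_* .
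\]
\end{lemma}

\begin{proof}
Let $0<\epsilon\le\frac14$. Let $\psi$ be the convex $C^{1,1}$ function which vanishes on $[-\infty,-2/\epsilon]$, has second derivative $\epsilon$ on $(-2/\epsilon,-1/\epsilon)$, and has slope $1$ on $[-1/\epsilon,\infty)$. Put $\Phi(y)=\int_0^y\psi(\log s)\,ds\ge0$.

On $\Omega=\{FF_*>F'F_*'\}$, let $\ell_1\ge\ell_2$ be the numbers $\log F,\log F_*$, and let $m_1\ge m_2$ be $\log F',\log F_*'$. Thus $m_1+m_2<\ell_1+\ell_2$. Set
\[
\Delta=\psi(\ell_1)+\psi(\ell_2)-\psi(m_1)-\psi(m_2),\qquad z=(m_1-\ell_2)_+ .
\]
By \eqref{sqrt} and the symmetries $v\leftrightarrow v_*$ and $\sigma\to-\sigma$,
\begin{equation}\label{zexp}
\iiint_\Omega b\,FF_*e^{z/2}\le C\rho^2 .
\end{equation}

\step{Step 1. An approximate $H$-theorem.}
We claim that $\Delta\ge-\epsilon z^2$ on $\Omega$. Suppose first that $m_1\le\ell_1$. Then either $m_2\le\ell_2$, or the interval $[\ell_2,m_2]$ is shorter than $[m_1,\ell_1]$ and lies to its left. In both cases $\Delta\ge0$. Suppose next that $\delta=m_1-\ell_1>0$. Then $m_2<\ell_2-\delta$, so
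\[
-\Delta\le[\psi(\ell_1+\delta)-\psi(\ell_1)]-[\psi(\ell_2)-\psi(\ell_2-\delta)]\le\epsilon\delta z\le\epsilon z^2 .
\]

The chain rule along characteristics and the usual symmetrization give
\[
\iint\Phi(F(t))-\iint\Phi(F_0)=-\frac12\int_0^t\!\int_{\T^3}\iiint_\Omega b\,(FF_*-F'F_*')\Delta .
\]
All terms are finite. Indeed, $W^{1,1}\subset L^{6/5}$ controls $\Phi(F)$ and $\rho F\psi(\log F)$, and the chain rule then controls the nonnegative term $Q^+(F,F)\psi(\log F)$. Let $\mathcal D_\epsilon(t,x)=\iiint_\Omega b\,(FF_*-F'F_*')\Delta_+$. The claim, \eqref{zexp} and $\Phi\ge0$ yield
\begin{equation}\label{Deps}
\int_0^t\!\int_{\T^3}\mathcal D_\epsilon\le C\epsilon t+C_\epsilon .
\end{equation}

\step{Step 2. Coercivity.}
Let $K=1/(8\epsilon)$. Suppose that $z\le K$ and $F\ge e^{-1/(2\epsilon)}$, so that $\ell_1\ge-1/\epsilon+2K+1$. If $\ell_2,m_2\ge-1/\epsilon$, then $\Delta=\log(FF_*/F'F_*')$. Otherwise $m_2\le-1/\epsilon+K$, and
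\[
\Delta=[\psi(\ell_1)-\psi(m_2)]-[\psi(m_1)-\psi(\ell_2)]\ge(K+1)-K=1 .
\]
In the integral defining $\fe(t,x)$, the three sets $\{F<e^{-1/(2\epsilon)}\}$, $\{z>K\}$ and $\{FF_*\le e^{\sqrt\epsilon}F'F_*'\}$ contribute at most $Ce^{-1/(2\epsilon)}$, $Ce^{-K/2}$ and $C\sqrt\epsilon$. Elsewhere on $\Omega$ we have $\Delta\ge\sqrt\epsilon$. Hence
\[
\fe(t,x)\le C\sqrt\epsilon+\epsilon^{-1/2}\mathcal D_\epsilon(t,x).
\]
By \eqref{Deps}, $\int\fe(t,x)\,dx$ is negligible. Since $\fe(t,\cdot)$ is uniformly H\"older continuous by \eqref{H}, its supremum is negligible too.
\end{proof}

\begin{lemma}\label{static}
Let $f_n\ge0$ converge vaguely to a measure $\mu$ on $\R^3$, with $\int f_n\to\varrho<\infty$. Assume that $\iiint b\,(f_nf_{n*}-f_n'f_{n*}')_+\mathbf 1_{|v|\le L}\to0$ for every $L$. Then $Q(f_n,f_n)\to0$ vaguely. Moreover, either $\mu=0$, or $\mu$ has mass $\varrho$ and is a Maxwellian or a point mass.
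\end{lemma}

\begin{proof}
For $\varphi\in C_c(\R^3)$, the function $(v,v_*)\mapsto\int b\,\varphi(v')\,d\sigma$ is continuous. It vanishes at infinity, because it is $O(|v-v_*|^{-2})$ and is zero when $|v-v_*|$ is bounded and $|v|$ is large. Hence $Q^+(f_n,f_n)\to Q^+(\mu,\mu)$ vaguely, and the hypothesis gives $\nu\varrho\mu\le Q^+(\mu,\mu)$. The right side has mass $\nu\|\mu\|_1^2\le\nu\varrho\|\mu\|_1$, so equality holds. This proves the first assertion and the statement about the mass.

Let $\Pi\varphi(v,v_*)=\int b\,\varphi(v',v_*')\,d\sigma$. This operator preserves $C_c(\R^6)$. The same argument gives $\nu\,\mu\otimes\mu\le\Pi^*(\mu\otimes\mu)$, and equality follows by comparing masses. On spherical harmonics of degree $l$ in the direction of $v-v_*$, the operator $\Pi$ is multiplication by $2\pi\int_{-1}^1bP_l$, where $P_l$ is the Legendre polynomial. For $l\ge1$ this number is less than $\nu$. Therefore $\mu\otimes\mu$ is invariant under rotations of $v-v_*$ with $v+v_*$ fixed.

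The convolution $f$ of $\mu\ne0$ with the standard Gaussian inherits this invariance. So $f$ is smooth, positive and integrable, and $ff_*=f'f_*'$. Hence $f$ is a Maxwellian, and $\mu$ is an isotropic Gaussian of nonnegative variance.
\end{proof}

\begin{proposition}\label{heat}
The quantity $\fc(t)=\sup_{x,u}\int_{|v-u|\le1}F(t,x,v)\,dv$ is negligible.
\end{proposition}

\begin{proof}
\step{Step 1. Blow-up.}
Suppose the contrary. Then there are $\eta>0$ and solutions $F_n$ for which $\fc>2\eta$ on a fixed proportion of $[0,T_n]$, where $T_n\to\infty$. By Lemma~\ref{ent} we can choose $t_n$ with
\[
\fc(t_n)>2\eta,\qquad\fe(t_n)+\int_{t_n}^{t_n+1}\fe\to0 .
\]
Choose $x_n$ such that $F_n(t_n,x_n,\cdot)$ has mass greater than $2\eta$ in some unit ball. Choose $\lambda_n\in(0,1]$ such that its largest mass in a ball of radius $\lambda_n$ equals $\eta$, and let $u_n$ be the center of a maximizing ball. Let $(X_n,V_n)(t)$ be the position at time $t_n+t$ of the characteristic through $(t_n,x_n,u_n)$. For $t\in[0,1]$ and $y,w\in\R^3$ put
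\[
f_n(t,y,w)=\lambda_n^3F_n\big(t_n+t,X_n(t)+\lambda_ny,V_n(t)+\lambda_nw\big).
\]
Then $Df_n+\tilde E_n\cdot\nabla_wf_n=Q(f_n,f_n)$ in the variables $(t,y,w)$, where
\[
\tilde E_n=\lambda_n^{-1}\big[E_n(t_n+t,X_n+\lambda_ny)-E_n(t_n+t,X_n)\big]
\]
is uniformly Lipschitz in $y$. Also $\|f_n(t,y)-f_n(t,y')\|_1\le R\lambda_n^\gamma|y-y'|^\gamma$.

For $\varphi\in C_c^\infty$, the functions $\int f_n\varphi\,dw$ are thus equicontinuous in $y$. By the equation, their mollifications in $y$ are locally equi-Lipschitz in $t$. Along a subsequence they converge locally uniformly to $\int\varphi\,d\mu(t,y)$, for some measures $\mu(t,y)$. We may also assume that $\lambda_n\to\lambda$, that $\tilde E_n\to\tilde E$ weakly-$*$ on compact sets, and that $\fe(t_n+t)\to0$ for almost every $t$.

Lemma~\ref{static} applies for every $y$, at $t=0$ and at almost every $t$. At these times each $\mu(t,y)$ is zero, a point mass or a Maxwellian. By dominated convergence,
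\begin{equation}\label{lim}
D\mu+\tilde E\cdot\nabla_w\mu=0 .
\end{equation}
The measure $\mu(0,0)$ gives mass at least $\eta$ to the closed unit ball, so its total mass is at least $2\eta$ by Lemma~\ref{static}. Its atoms have mass at most $\eta$. It is therefore a Maxwellian. By continuity in total variation, so is $\mu(0,y)$ for small $y$.

If $\lambda>0$, then $\mu$ and $\tilde E$ are periodic in $y$ and $\tilde E$ is bounded. If $\lambda=0$, then $\mu$ is independent of $y$, and we replace $\tilde E$ in \eqref{lim} by its mean over the unit cube. In both cases \eqref{lim} holds on a torus, with a bounded field that is Lipschitz in $y$.

\step{Step 2. Rigidity.}
By \eqref{lim}, the measure $\mu(t)$ is the image of $\mu(0)$ under a volume-preserving flow, along which $w(t)=e^{-tA}w(0)+O(1)$. The density $\mathcal M(t,y,w)$ of its absolutely continuous part is therefore transported by this flow.

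Fix $t>0$ at which Lemma~\ref{static} applies. For $s\in\{0,t\}$, the function $\mathcal M(s,y,\cdot)$ is a Maxwellian of some temperature $\vartheta(s,y)>0$, or it vanishes, in which case we put $\vartheta(s,y)=0$. Let $n_s(r)=|\{y:\vartheta(s,y)>r\}|$. For $\varphi\in C_c(\R^3)$, dominated convergence gives
\[
\lim_{\Lambda\to\infty}\Lambda^{-3}\iint\mathbf 1_{\{\mathcal M(s,y,w)>e^{-\Lambda^2/2}\}}\,\varphi(w/\Lambda)\,dw\,dy=\int n_s(|\xi|^2)\varphi(\xi)\,d\xi .
\]
Changing variables by the flow, we obtain $n_t(|e^{-tA}\xi|^2)=n_0(|\xi|^2)$ for almost every $\xi$. The function $n_0$ is nonincreasing, with $n_0(0+)>0$ and $n_0(\infty)=0$. Comparing superlevel sets shows that $e^{-tA}$ maps a centered ball of finite positive radius onto a ball. This is false because $\alpha t\ne0$.
\end{proof}

We measure the distance to a hot homogeneous state by
\[
\fd(h)=\sup_{y\in\T^3,\ |w|\le1}\|h(\cdot+y,\cdot+w)-h\|_1 .
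\]
Since derivatives of $\chi$ have mean zero,
\begin{equation}\label{dG}
\|h-\bar h*\chi\|_1\le\fd(h),\qquad\|\nabla^j(\bar h*\chi)\|_1\le C_j\fd(h)\quad(j\ge1).
\end{equation}

\begin{proposition}\label{homog}
The quantity $\fd(F(t))$ is negligible.
\end{proposition}

\begin{proof}
\step{Step 1. Large spheres.}
Fix $\tau,r\ge1$ and let $t\ge\tau$. Let $F^u$ solve $(D+E\cdot\nabla_v+\nu\rho)F^u=0$ with $F^u(t-\tau)=F(t-\tau)$. Since $0\le F^u\le F$, its mass $m$ satisfies $m'\le-\nu\int\rho_{F^u}^2\,dx\le-\nu m^2$. Hence $m(t)\le1/(\nu\tau)$. Moreover,
\[
F(t)\le F^u(t)+\int_{t-\tau}^tS_E(t,s)Q^+(F,F)(s)\,ds .
\]
Integrate in $x$, set aside the collisions with $|v-v_*|<2r$, and bound $b$ by a constant in the others. This gives
\begin{equation}\label{spheres}
\bar F(t)\le\int\mu_\zeta\,\pi(d\zeta)+\mathcal R,\qquad\|\pi\|_1\le C\tau,\qquad\|\mathcal R\|_1\le\frac1{\nu\tau}+C_r\int_{t-\tau}^t\fc .
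\end{equation}
Here $\pi,\mathcal R\ge0$ and $\zeta=(s,x,v,v_*)$. The measure $\mu_\zeta$ is the image under $V(t;s,x,\cdot)$ of the uniform probability on a sphere of radius at least $r$.

\step{Step 2. The density and the field.}
Let $\Sigma_L(t)$ be the supremum of the mass of $\bar F(t)$ over slabs of width $L$. Since $V(t;s,x,v')=e^{-(t-s)A}v'+O_\tau(1)$, each $\mu_\zeta$ gives mass at most $C_{\tau,L}/r$ to such a slab. Taking first $\tau$ and then $r$ large in \eqref{spheres}, we see that $\Sigma_L$ is negligible.

For $k\in\mathbb Z^3\setminus\{0\}$ and $0\le s\le\delta\le1$, Duhamel's formula gives
\[
\hat\rho(t+s,k)=\iint F(t)e^{-2\pi ik\cdot(x+M_sv)}\,dv\,dx+O_k(\delta).
\]
Take the squared modulus and average in $s$. We use van der Corput's bound $|\int_0^1e^{i(as+a's^2)}ds|\le C|a|^{-1/2}$ for the pairs of velocities with $|k\cdot(v-v_*)|>L$, and obtain
\[
\frac1\delta\int_0^\delta|\hat\rho(t+s,k)|^2ds\le C_k\delta^2+C\Sigma_{2L}(t)+C(\delta L)^{-\frac12}.
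\]
So each $|\hat\rho(t,k)|$ is negligible. Since $\rho$ is bounded in $C^\gamma$, estimate \eqref{interp} shows that $\|\rho-1\|_\infty$ and $\|E\|_{C^1}$ are negligible.

\step{Step 3. Smoothing of the gain term.}
Let $F_L=F*\chi_L$. We claim that for each $L\ge1$ the quantity
\[
a_L(t)=\sup_{x,v_*}\|Q^+\big((F-F_L)(t,x,\cdot),\delta_{v_*}\big)\|_1
\]
is negligible. By \eqref{H}, $F(t,x,\cdot)$ lies within $R\delta^\gamma$ in $L^1_v$ of its average over the ball of radius $\delta$ about $x$. This average is at most $C\delta^{-3}\bar F(t)$. It therefore equals the right side of \eqref{spheres} multiplied by a Borel function $\phi(v)$ with $0\le\phi\le C\delta^{-3}$.

Suppose that $\int_{t-\tau}^t\|\nabla E\|_\infty\le c\jb\tau^{-3}$. By Step 2, the indicator of the remaining times is negligible. By the last assertion of Lemma~\ref{mix}, each $\phi\mu_\zeta$ satisfies the hypotheses of Lemma~\ref{proj}, with $K=K(\delta,\tau)$ and a radius at least $r$. Thus
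\[
a_L\le C\delta^\gamma+C\delta^{-3}\tau^{-1}+C\tau\varpi_K(L/r)+\text{negligible}.
\]
Choosing $\delta$, $\tau$ and $r$ in this order proves the claim.

\step{Step 4. Mixing.}
Put $J_L=Q^+(F_L,F_L)$. Then $\|J_L\|_1\le C$, and $\|\nabla_vJ_L\|_1\le C/L$. Also $Q^+(F,F)-J_L=Q^+(F-F_L,F+F_L)$ has norm at most $2a_L$. By Steps 2 and 3,
\begin{equation}\label{duh}
\Big\|F(t)-\int_0^te^{-\nu(t-s)}S_E(t,s)J_L(s)\,ds\Big\|_1\quad\text{is negligible.}
\end{equation}
Lemmas~\ref{weak} and \ref{mix}, together with Step 2, now give
\[
\|F_L-\bar F_L\|_1\le C|F|_{1/L}\le CL^{-\frac12}+\text{negligible}.
\]
Up to an error of the same form, we may therefore replace $J_L$ in \eqref{duh} by $Q^+(\bar F_L,\bar F_L)$. This function is independent of $x$, and its gradient has norm at most $C/L$. For any $h=h(v)$, Duhamel's formula and $\|E\|_\infty\le C$ give
\[
\|S_E(t,s)h-S(t-s)h\|_1+\fd(S(t-s)h)\le C\jb{t-s}^2\|\nabla h\|_1 .
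\]
Hence $\fd(F)\le CL^{-1/2}+\text{negligible}$ for every $L$, which proves the proposition.
\end{proof}

\section{\texorpdfstring{$L^1$}{L1} Estimates}\label{s4}

We begin with the linear estimate which produces the rate $\nu$.

\begin{lemma}\label{lin}
Let $G(t,v)$ be probability densities, and let $E$ be a bounded field with
\[
\|\nabla G(t)\|_1+\|\nabla E(t)\|_\infty\le\kappa(t):=\kappa_0e^{-c_0t},\qquad\kappa_0\le K,\quad c_0>0 .
\]
Then, for $s<t$ and all $h\in L^1$,
\begin{equation}\label{kernel}
|S_E(t,s)\cK_{G(s)}h|_{\kappa(t)}\le C\kappa_0^{\frac12}e^{-c_0s/2}\big(1+(t-s)^{-\frac12}\big)\|h\|_1 .
\end{equation}
If $h\in L^\infty_{\rm loc}L^1$ solves $(D+E\cdot\nabla_v+\nu)h=\cK_Gh+r$, then
\begin{equation}\label{linest}
\jb t^{-1}\|h(t)\|_1+|h(t)|_{\kappa(t)}\le Ce^{-\nu t}I(t),\qquad I(t)=\|h(0)\|_1+\int_0^te^{\nu s}\|r(s)\|_1ds .
\end{equation}
The constants depend only on $\alpha,b,K,c_0$.
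\end{lemma}

\begin{proof}
Estimate \eqref{kernel} follows from \eqref{w1} and Lemma~\ref{mix}, since $\jb{t-s}\kappa(t)+\varepsilon\le C\kappa(s)$.

Let $y(t)=\sup_{s\le t}e^{\nu s}|h(s)|_{\kappa(s)}$. Duhamel's formula in $L^1$ and \eqref{w1} give $e^{\nu t}\|h(t)\|_1\le I(t)+Cty(t)$. Duhamel's formula in the seminorm and \eqref{kernel} then give
\[
e^{\nu t}|h(t)|_{\kappa(t)}\le CI(t)+C\int_0^t\big(1+(t-s)^{-\frac12}\big)se^{-c_0s/2}y(s)\,ds .
\]
By H\"older's inequality, $y(t)^3\le CI(t)^3+C\int_0^te^{-c_0s}y(s)^3ds$. Gr\"onwall's inequality yields $y\le CI$, and \eqref{linest} follows.
\end{proof}

\begin{lemma}\label{hom}
The solution of $DG=Q(G,G)$ starting from a probability density in $W^{1,1}(\R^3)$ is global and satisfies
\[
\|\nabla G(t)\|_1\le Ce^{-ct}\|\nabla G(0)\|_1,
\]
where $C$ and $c$ depend only on $\alpha$ and $b$.
\end{lemma}

\begin{proof}
Existence follows from Picard iteration, conservation of mass and \eqref{grad}. The equation is invariant under dilations, so we may assume that $y(t)=\|\nabla G(t)\|_1$ equals $1$ at $t=0$. Then Section~\ref{s3} applies with a fixed $R$.

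Write one argument of $Q^+(G,G)$ as $G*\chi+(G-G*\chi)$. By \eqref{grad} and \eqref{dG}, $\|\nabla Q^+(G,G)\|_1\le C\fd(G)(1+y)$. Therefore
\[
y(t)\le z(t):=C_1e^{-\nu t/2}+C_1\int_0^te^{-\nu(t-s)/2}\fd(G(s))(1+y(s))\,ds .
\]
We have $z'\le-\frac\nu2z+C_1\fd(G)(1+z)$. Dividing by $1+z$ and integrating gives
\[
\frac\nu2\int_0^t\frac z{1+z}\le\log(1+C_1)+C_1\int_0^t\fd(G).
\]
By Proposition~\ref{homog}, there is $T_1$, independent of $G$, such that $y(t_1)\le\frac12$ for some $t_1\in[1,T_1]$. Also $y\le C$ on $[0,T_1]$. Rescale at time $t_1$ and repeat.
\end{proof}

In the rest of this section $F$ satisfies the hypotheses of Theorem~\ref{main}.

\begin{proposition}\label{trap}
We have $\fd(F(t))\le Ce^{-ct}\fd(F_0)$ for $t<T$.
\end{proposition}

\begin{proof}
Take any time as the origin, and let $\delta=\fd(F(0))\le2$. Let $G$ be the homogeneous solution with datum $\bar F(0)*\chi$. By \eqref{dG} and Lemma~\ref{hom}, $\|\nabla G(t)\|_1\le C\delta e^{-ct}$. The difference $f=F-G$ has mass zero, satisfies $\|f(0)\|_1\le\delta$, and solves
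\[
(D+E\cdot\nabla_v+\nu)f=\cK_Gf+2Q^+(G,\bar f)+Q(f,f)-E\cdot\nabla G .
\]
By \eqref{H} and $E=E_f$, the right side has norm at most $C\|f\|_1$. Hence
\begin{equation}\label{crude}
\|f(t)\|_1+\fd(F(t))\le Ce^{Ct}\delta .
\end{equation}

Fix $\tau>0$. On $[0,\tau]$, \eqref{interp} gives $\|f\|_{\infty,1}+\|E\|_{C^1}\le C_\tau\delta^\theta$. Let $u(t,v)$ solve $(D+\nu)u=2Q^+(G,\bar f)$ with $u(0)=0$. By \eqref{grad}, $\|\nabla u\|_1\le C_\tau\delta^2$. The function $h=f-u$ solves the equation of Lemma~\ref{lin} with
\[
r=Q(f,f)-E\cdot\nabla(G+u),\qquad\|r\|_1\le C_\tau\delta^{1+\theta}.
\]
If $\delta$ is small in terms of $\tau$, that lemma applies on $[0,\tau]$ with $K=1$ and with $c_0$ independent of $\tau$. Thus
\[
\fd(F(\tau))\le2\|h(\tau)\|_1+\|\nabla(G+u)(\tau)\|_1\le C\big(\jb\tau e^{-\nu\tau}+e^{-c\tau}\big)\delta+C_\tau\delta^{1+\theta}.
\]
Choose $\tau$ large and then $\eta$ small. Then $\fd(F(t+\tau))\le\frac12\fd(F(t))$ whenever $\fd(F(t))\le\eta$ and $t+\tau<T$.

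By Proposition~\ref{homog}, there is a fixed $T_0$ such that either $T\le T_0$ or $\fd(F(t_0))\le\eta$ for some $t_0\le T_0$. Iterating from $t_0$ and using \eqref{crude} on the bounded intervals in between completes the proof.
\end{proof}

\begin{proposition}\label{high}
Estimate \eqref{m1} holds. Moreover, let $g(t,v)$ solve
\[
(D+\nu)g=Q^+(\bar F,\bar F),\qquad g(0)=G_0,
\]
and put $f=F-g$. Then $\|\nabla\bar F\|_1+\|\nabla g\|_{W^{N,1}}\le\kappa(t):=Ce^{-ct}$, and for $|a|\le N$,
\begin{equation}\label{Zf}
\|Z^af(t)\|_1\le C\fI\jb te^{-\nu t},\qquad|Z^af(t)|_{\kappa(t)}\le C\fI\jb t^{|a|-N}e^{-\nu t}.
\end{equation}
\end{proposition}

\begin{proof}
Powers of $t$ which arise in passing between $Z$ and $\nabla_{x,v}$ will be absorbed in factors $e^{-ct}$.

\step{Step 1. Decay of all derivatives.}
Let $G=\bar F*\chi$ and $h=F-G$. By Proposition~\ref{trap}, \eqref{dG} and \eqref{interp},
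\begin{equation}\label{small}
\|\nabla G\|_{W^{N,1}}+\|h\|_{\infty,1}+\|E\|_{C^1}\le C\fd(F)^\theta\le Ce^{-ct}.
\end{equation}
Let $U=\sum_{1\le|a|\le N}\|Z^aF\|_1$. For $1\le|a|\le N$ we apply $Z^a$ to \eqref{VPB}, writing
\[
Q(F,F)=-\nu F+Q^+(G,G)+\cK_Gh+2Q^+(G,\bar h)+Q(h,h).
\]
Terms in which a derivative falls on $G$ have norm at most $Ce^{-ct}(1+U)$. The same holds for $Z^aQ(h,h)$ and $[Z^a,E\cdot\nabla_v]h$, by \eqref{tame}. It also holds for $Q^+(G,Z^a\bar h)$ by \eqref{grad}, because $Z^a\bar h$ is a velocity derivative. Since $\cK_GZ^ah=\cK_GZ^aF$, we obtain
\[
(D+E\cdot\nabla_v+\nu)Z^aF=\cK_GZ^aF+r_a,\qquad\|r_a\|_1\le Ce^{-ct}(1+U).
\]
We may assume $c<\nu$. By \eqref{linest}, the function $W=\jb t^{-1}e^{\nu t}U$ satisfies
\[
W(t)\le Ce^{(\nu-c)t}+C\int_0^t\jb se^{-cs}W(s)\,ds .
\]
Hence $W\le Ce^{(\nu-c)t}$, which gives \eqref{m1}.

\step{Step 2. The exact rate.}
In a derivative of $Q^+(\bar F,\bar F)$ of order at most $N$, one factor of each Leibniz term carries at most $N-1$ derivatives. By \eqref{grad}, one further derivative can be placed on that factor. So
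\[
\|\nabla Q^+(\bar F,\bar F)\|_{W^{N,1}}\le C\|\nabla\bar F\|_{W^{N-1,1}}\|\bar F\|_{W^{N,1}}\le Ce^{-ct},
\]
and Duhamel's formula gives the bound on $\nabla g$. This extra derivative prevents a loss of regularity in the field term.

With $p=P_{\ne}F=P_{\ne}f$ we have
\begin{equation}\label{feq}
(D+E\cdot\nabla_v+\nu)f=\cK_{\bar F}f+Q(p,p)-E\cdot\nabla g .
\end{equation}
Its spatial mean is $(D+\nu)\bar f=P_0[Q(p,p)-E\cdot\nabla_vF]$, whose right side is $O(e^{-ct})$ in $L^1$. Together with \eqref{small}, this gives $\|f\|_{\infty,1}\le Ce^{-ct}$.

Apply $Z^a$ to \eqref{feq}, for $0\le|a|\le N$. By \eqref{tame}, \eqref{m1} and $E=E_f$, the function $Z^af$ solves the equation of Lemma~\ref{lin} with $G=\bar F$ and
\[
\|r\|_1\le Ce^{-ct}\sum_{|a'|\le N}\|Z^{a'}f\|_1 .
\]
Let $I$ be the sum over $a$ of the quantities $I(t)$ in \eqref{linest}. Then $I(0)\le C\fI$ and $I'\le C\jb te^{-ct}I$, so $I\le C\fI$. This proves the first bound in \eqref{Zf}, and also $|Z^af|_{\kappa(t)}\le C\fI e^{-\nu t}$. The second bound in \eqref{Zf} follows from \eqref{w2} by downward induction on $|a|$.
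\end{proof}

\section{Global Existence and Large-Time Behavior}\label{s5}

\begin{proof}[\bfseries Proof of Theorem~\ref{main}]
Estimate \eqref{m1} is part of Proposition~\ref{high}, and \eqref{m2} follows from \eqref{Zf} and \eqref{w1}.

Since $\rho_{Yh}=M_t^{T}\nabla_x\rho_h$, the case $|a|=N$ of \eqref{Zf} gives
\[
|\hat\rho(t,k)|\le C\fI e^{-\nu t}\big(|k|+t|k_t|\big)^{-N},\qquad k_t=(k_1,k_2-\tfrac12\alpha tk_1,k_3),\quad k\ne0 .
\]
We have $|k_t|\ge1$ and $\sum_{k\ne0}|k_t|^{-4}\le C$, uniformly in $t$. H\"older's inequality then gives $\sum_{k\ne0}|k|^{-1}|k_t|^{-3}\le C$. Since $\|E\|_\infty\le\sum_{k\ne0}|k|^{-1}|\hat\rho(t,k)|$, estimate \eqref{m3} follows.

Let $p=P_{\ne}F$ and $q=e^{\nu t}p$. Then
\begin{equation}\label{qeq}
Dq=\cK_{\bar F}q+\cN q,\qquad\cN h=P_{\ne}\big[Q(p,h)-E_h\cdot\nabla_vF\big].
\end{equation}
By \eqref{w1} and \eqref{Zf}, $\|\cK_{\bar F}q\|_1\le C\fI\jb t^{-N}$. Writing $F=f+g$, we also get
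\[
\|\cN q\|_1\le Ce^{\nu t}\big(\|p\|_{\infty,1}\|f\|_1+\|E\|_\infty\|\nabla_vf\|_1+\|f\|_1\|\nabla g\|_1\big)\le C\fI e^{-ct}.
\]
Thus $\|\frac d{dt}S(-t)q\|_1\le C\fI\jb t^{-N}$. For $N\ge2$ this is integrable, and \eqref{m4} follows.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{global}]
\step{Step 1. Proof of (i).}
As long as $\|F\|_{\cC^\gamma}\le R+1$, Theorem~\ref{main} with $N=4$ and \eqref{interp} give
\[
\|F(t)\|_{\cC^\gamma}\le1+C\|\nabla_xF(t)\|_{W^{3,1}}\le1+Ce^{-ct}.
\]
Choose $T_R$ such that $Ce^{-cT_R}\le1$. After time $T_R$ the norm is then at most $2\le R$, so by continuity it never reaches $R+1$. Lemma~\ref{local} shows that $F$ is global.

\step{Step 2. Approximate solutions and proof of (ii).}
Let $\tilde F$ have mass one and satisfy $\|\tilde F\|_{\cC^\gamma}\le R$ and $\|\tilde F\|_{W^{4,1}}\le K$ on $[0,T_{R+1}]$. Put
\[
r=D\tilde F+E_{\tilde F}\cdot\nabla_v\tilde F-Q(\tilde F,\tilde F),\qquad\delta=\|F_0-\tilde F(0)\|_1+\int_0^{T_{R+1}}\|r\|_1dt,
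\]
where $\|F_0\|_{W^{4,1}}\le R$. We have $\|(E-E_{\tilde F})\cdot\nabla_v\tilde F\|_1\le CK\|F-\tilde F\|_1$. So, as long as $\|F\|_{\cC^\gamma}\le R+1$ on this interval, Gr\"onwall's inequality gives $\|F-\tilde F\|_1\le C_K\delta$, while Lemma~\ref{local} gives $\|F\|_{W^{4,1}}\le C$. By \eqref{interp}, $\|F-\tilde F\|_{\cC^\gamma}\le C_K\delta^\theta$.

If $\delta$ is small, a continuity argument shows that $F$ satisfies \eqref{H} with $R+1$ on $[0,T_{R+1}]$. By (i) it does so for all time. Taking $\tilde F=F^*$ proves (ii).

\step{Step 3. Proof of (iii).}
For $\lambda\ge1$ we have $\|F_0\|_{W^{4,1}}\le\|f_0\|_{W^{4,1}}$ and $\|\nabla_vF_0\|_1=O(1/\lambda)$. Let $G$ be the homogeneous solution with datum $\bar F_0$, and put
\[
\tilde F=G+\tilde p,\qquad\tilde p=e^{-\nu t}S(t)P_{\ne}F_0 .
\]
Since $\nabla_x$ commutes with $S(t)$, \eqref{interp} gives $\|\tilde F\|_{\cC^\gamma}\le R:=C\|f_0\|_{W^{4,1}}$ for all $t$ and $\lambda$. On bounded time intervals, $\tilde F$ is also bounded in $W^{4,1}$ uniformly in $\lambda$. The residual is
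\[
r=E_{\tilde p}\cdot\nabla_v\tilde F+\nu\rho_{\tilde p}\tilde F-Q^+(\tilde p,2G+\tilde p).
\]

Fix $t>0$, let $L=\sqrt\lambda$, and let $\lambda\to\infty$. By Lemma~\ref{mix}, $|\tilde p(t)|_{1/L}\to0$. So $\rho_{\tilde p}$ and $\tilde p*\chi_L$ tend to zero in $L^1$. Next approximate $P_{\ne}f_0$ in $L^1$ by a bounded function of compact support. Up to an arbitrarily small error in $L^1$, uniform in $\lambda$, we then have $|\tilde p|\le K\lambda^{-3}\mathbf 1_{|v|\le K\lambda}$ for some $K$. Lemma~\ref{proj} with radius $\lambda$, applied at each $x$, shows that $Q^+(\tilde p-\tilde p*\chi_L,2G+\tilde p)\to0$ in $L^1$.

Hence $\|r(t)\|_1\to0$ for every $t>0$. By dominated convergence $\delta\to0$, and Step 2 applies.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{sharp}]
Let $G$ and $h$ be as in \eqref{small}. By \eqref{gn} and \eqref{m1},
\[
\|\nabla_vF\|_{4,1}\le\|\nabla G\|_1+C\|h\|_{\infty,1}^{3/4}\le C\fd(F)^\theta .
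\]
The field generated by an $L^1$ function lies in $L^{4/3}_x$. So Proposition~\ref{trap} gives
\begin{equation}\label{Nop}
\|\nabla\bar F(t)\|_1+\|\cN(t)\|_{L^1\to L^1}\le\kappa(t):=\kappa_0e^{-ct},\qquad\kappa_0=C\fd(F_0)^\theta .
\end{equation}
We regard \eqref{qeq} as a linear equation for $q$.

\step{Step 1. Proof of (i).}
Suppose that $f_\infty=0$. By \eqref{m4}, $m(t)=\sup_{s\ge t}\jb s^3\|q(s)\|_1$ is finite, and
\[
q(t)=-\int_t^\infty S(t-s)(\cK_{\bar F}+\cN)q(s)\,ds .
\]
Lemma~\ref{mix} with $E=0$ and $\tau<0$, together with \eqref{w1} and \eqref{Nop}, gives
\[
|q(t)|_{\kappa(t)}\le Ce^{-ct/2}\int_t^\infty\big(1+(s-t)^{-\frac12}\big)\jb s^{\frac12}\|q(s)\|_1ds\le Ce^{-ct/2}m(t).
\]
Using the same formula in $L^1$, we get
\[
\|q(t)\|_1\le C\int_t^\infty\big(|q(s)|_{\kappa(s)}+\kappa(s)\|q(s)\|_1\big)ds\le Ce^{-ct/2}m(t).
\]
Therefore $m(t)\le Ce^{-ct/4}m(t)$, and $q$ vanishes for large $t$. The operators in \eqref{qeq} are bounded on $L^1$, so Gr\"onwall's inequality backward in time gives $q(0)=0$.

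\step{Step 2. Proof of (ii).}
Let $G_0=\chi_\lambda$ with $\lambda\ge1$, and take
\[
F_0=G_0(v)\big[1+\delta\cos2\pi(x_3+t_*v_3)\big],\qquad\delta=\epsilon t_*^{-N}.
\]
Then $0<\fI\le C\epsilon$. For small $\epsilon$, Theorem~\ref{global}(ii) gives a global solution to which Theorem~\ref{main} applies, with $R$ independent of $\lambda$, $\epsilon$ and $t_*$. Also $\fd(F_0)\le C(\lambda^{-1}+\epsilon)$.

Apply Lemma~\ref{lin} to $p$, with zero field and $r=\cN p$. By \eqref{Nop} and Gr\"onwall's inequality, $\|q(t)\|_1\le C\jb t\delta$. Duhamel's formula for \eqref{qeq} and \eqref{kernel} then give
\[
|q(t)-S(t)q(0)|_{\kappa(t)}\le C\kappa_0^{1/2}\delta .
\]
The density of $S(t_*)q(0)$ is $\delta\cos2\pi x_3$. Fix $\lambda$ large and $\epsilon$ small, so that $\kappa_0$ is small. Then $|\hat\rho(t_*,e_3)|\ge\frac14\delta e^{-\nu t_*}$. The claim follows from $\|E\|_{L^1}\ge|\hat\rho(\cdot,e_3)|/(2\pi)$.
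\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{energy}]
Testing \eqref{VPB} with $\min(|v|^2,n)$ and letting $n\to\infty$ shows that the energy is locally bounded in time. This justifies the moment equations below. Since $\int\rho E\,dx=0$, the mean velocity is $u(t)=e^{-tA}u(0)=O(\jb t)$.

Let $\Theta=\iint(v-u)\otimes(v-u)F$. We have $\operatorname{tr}\Theta\ge c$, because $\bar F$ is bounded in $W^{1,1}\subset L^{3/2}$. As in \cite{DLS}, we use the identity $P_0Q(F,F)=Q(\bar F,\bar F)+P_0Q(p,p)$. It gives
\[
\Theta'=-A\Theta-\Theta A^T-2b_0\big(\Theta-\tfrac13(\operatorname{tr}\Theta)I\big)+\mathcal R,
\]
where $|\mathcal R|\le C(\|p\|_{\infty,1}+\|E\|_\infty)\operatorname{tr}\Theta\le Ce^{-ct}\operatorname{tr}\Theta$.

The linear system for $(\operatorname{tr}\Theta,\Theta_{12},\Theta_{22})$ has characteristic equation $z(z+2b_0)^2=\frac43\alpha^2b_0$. By \eqref{beta} one root is $2\beta$. The other two have negative sum and positive product, hence negative real parts. With $a=\alpha/(b_0+\beta)$, the component belonging to $2\beta$ is
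\[
m=\operatorname{tr}\Theta-a\Theta_{12}+\tfrac12a^2\Theta_{22}.
\]
The corresponding quadratic form is positive definite, so $m$ is comparable to $\operatorname{tr}\Theta$. Therefore $m'=(2\beta+O(e^{-ct}))m$, and $e^{-2\beta t}m$ has a finite positive limit. The other two components are $o(e^{2\beta t})$ by Duhamel's formula. Since $\iint|v|^2F=\operatorname{tr}\Theta+|u|^2$, the corollary follows.
\end{proof}

\appendix
\section{Local Existence}\label{sA}

\begin{lemma}\label{local}
Let $N\ge4$, and let $F_0\in W^{N,1}$ be a probability density. There is a unique maximal solution, and it is continuous in $\cC^\gamma$. As long as \eqref{H} holds, $\|F(t)\|_{W^{N,1}}\le e^{Ct}\|F_0\|_{W^{N,1}}$ and the solution can be continued.
\end{lemma}

\begin{proof}
Take smooth compactly supported $F_0^n\ge0$ within $2^{-n}$ of $F_0$ in $W^{N,1}$. Starting from $F^0=0$, solve
\[
(D+E_{F^n}\cdot\nabla_v+\nu\rho_{F^n})F^{n+1}=Q^+(F^n,F^n),\qquad F^{n+1}(0)=F_0^{n+1}.
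\]
The iterates are smooth and nonnegative. By \eqref{interp} and the proof of \eqref{tame}, their $W^{N,1}$ norms $y_n$ satisfy $y_{n+1}'\le C(1+y_n)(y_n+y_{n+1})$. They are therefore bounded on a time interval that depends only on $\|F_0\|_{W^{N,1}}$.

Since $\|E_h\cdot\nabla_vF^n\|_1\le Cy_n\|h\|_1$, the iterates form a Cauchy sequence in $C_tL^1$ on a possibly shorter interval. The same estimate gives uniqueness. By \eqref{interp} and \eqref{gn}, the iterates converge in $\cC^\gamma$, and their derivatives of order $0<j<N$ converge in $L^{N/j}_xL^1_v$.

The derivatives of order $N$ satisfy a linear recursion. Its propagators converge strongly on $L^1$, its zero-order operators converge in norm, and its sources converge in $L^1$. On a short interval this recursion is a uniform contraction, so these derivatives also converge in $C_tL^1$. The limit is a solution in $C_tW^{N,1}$, and it conserves mass.

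Under \eqref{H}, estimates \eqref{tame} and \eqref{interp} give $\frac d{dt}\|F\|_{W^{N,1}}\le C\|F\|_{W^{N,1}}$. This proves the last assertion.
\end{proof}

\end{document}
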